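\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\PN}{P(\N)}
\newcommand{\roth}{{[\N]^{\infty}}}
\newcommand{\Fin}{{[\N]^{<\infty}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\inv}{^{-1}}
\newcommand{\sone}{\mathsf{S}_1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Menger's Conjecture for products]{Menger's Conjecture for products:\\ A consistent solution and refinements}
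\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Menger and Hurewicz conjectured that their covering properties characterize
$\sigma$-compactness. Both conjectures are false. Hurewicz's is false, in ZFC,
even for sets whose product with every Hurewicz set of reals is Hurewicz.
We show that the corresponding form of Menger's Conjecture is consistent.
Our main result is that the following holds in the Cohen model:
\begin{quote}
For each metric space $X$ that is not $\sigma$-compact, there is a set of reals $Y$
such that all finite powers of $Y$ are Rothberger, but $X\x Y$ is not Menger.
\end{quote}
In this model, the productively Menger sets of reals are thus exactly the $\sigma$-compact ones,
and the productively Rothberger sets are exactly the countable ones.
Moreover, there is a single Rothberger set of reals whose product with a metric space
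is Menger if, and only if, that space is $\sigma$-compact.
None of these statements is provable in ZFC.
\end{abstract}

\maketitle
\tableofcontents

\section{Menger's Conjecture, with a second factor}

A century ago, Menger \cite{Menger} and Hurewicz \cite{Hurewicz} looked for a description of
$\sigma$-compactness in terms of open covers. Their candidates, in Hurewicz's formulation,
are the first two properties below. The third is due to Rothberger \cite{Rothberger}.
In each case, $\cU_1,\cU_2,\dots$ is an arbitrary sequence of open covers of the space.
\begin{description}
\item[Menger] One can choose finite sets $\cF_n\sub\cU_n$ such that every point lies in
$\bigcup\cF_n$ for some $n$.
\item[Hurewicz] One can choose finite sets $\cF_n\sub\cU_n$ such that every point lies in
$\bigcup\cF_n$ for all but finitely many $n$.
\item[Rothberger] One can choose sets $U_n\in\cU_n$ such that every point lies in some $U_n$.
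\end{description}
These properties are preserved by closed subsets, continuous images, and countable unions.
Each of the last two implies the first.

Both candidates turned out to be too weak. Fremlin and Miller \cite{FM} found, in ZFC, a Menger set
of reals that is not $\sigma$-compact. Just, Miller, Scheepers, and Szeptycki \cite{JMSS}
did the same for Hurewicz's property. Tsaban's paper \cite{Book} contains short proofs of both results,
and is our reference for the basic facts.

The counter-examples leave room for a repair. A $\sigma$-compact space does more than
satisfy Menger's and Hurewicz's properties: It preserves them when we multiply by it.
By a \emph{set of reals} we mean a space homeomorphic to a subset of the Cantor space.
Given a property $\mathsf P$, a set of reals $X$ is \emph{productively $\mathsf P$} if $X\x Y$ satisfies $\mathsf P$
for every set of reals $Y$ satisfying $\mathsf P$.

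\begin{prob}\label{prob}
Must a productively Menger set of reals be $\sigma$-compact? Must a productively Hurewicz one?
\end{prob}

To describe what is known, we need some notation.
Let $\N=\{1,2,\dots\}$, and view its power set $\PN=\Fin\cup\roth$ as the Cantor space.
An infinite set $a\sub\N$ is identified with its increasing enumeration $a(1),a(2),\dots$,
and $\le^*$ is the order of eventual domination. The least cardinalities of an unbounded
and of a dominating subset of $\roth$ are $\fb$ and $\fd$, respectively.
Compact subsets of $\roth$ are bounded, and dominating subsets of $\roth$ are not Menger \cite[Section 1]{Book}.
A \emph{$\fb$-scale} is an unbounded subset of $\roth$, well ordered by $\le^*$ in type $\fb$.
There always is a $\fb$-scale $S$, and the set $S\cup\Fin$ is never $\sigma$-compact \cite[Section 2]{Book}.
The first assertion of the next theorem was announced in \cite{Book}.

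\begin{thm}[Miller--Tsaban--Zdomskyy \cite{MTZ}]\label{MTZ}
Let $S$ be a $\fb$-scale. Then $S\cup\Fin$ is productively Hurewicz.
If $S$ is dominating, which can be arranged when $\fb=\fd$, then $S\cup\Fin$ is also productively Menger.
\end{thm}

The second question in Problem \ref{prob} thus has a negative answer in ZFC.
For the first, the answer is negative when $\fb=\fd$, and it can be negative in the strongest possible way.

\begin{thm}[Zdomskyy \cite{Zdomskyy}]\label{Zd}
In the Miller model, every Menger set of reals is productively Menger.
\end{thm}

The results known to us in the other direction concern particular kinds of sets.
A subset of $\roth$ is \emph{$\lambda$-unbounded} if it has at least $\lambda$ elements,
but each of its bounded subsets has fewer.

\begin{thm}[Szewczak--Tsaban \cite{ST}]\label{ST}
A subset of $\roth$ containing a $\fd$-unbounded or a $\operatorname{cf}(\fd)$-unbounded set
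is not productively Menger.
\end{thm}

For related constructions, with control on the finite powers of the factors, see \cite{STZ}.
Recent work on productive properties includes \cite{RZ,KSZ}.
Theorem \ref{ST} does not apply to Hurewicz sets, whose continuous images in $\roth$ are bounded.

We prove that the first question in Problem \ref{prob} has, consistently, a positive answer.
It suffices to use second factors with a much stronger property than Menger's.

\begin{thm}\label{main}
In the Cohen model, for each metric space $X$ that is not $\sigma$-compact
there is a set of reals $Y$ such that all finite powers of $Y$ are Rothberger, and $X\x Y$ is not Menger.
\end{thm}

Hence the assertion that all productively Menger sets of reals are $\sigma$-compact is independent of ZFC.
In Section \ref{sec:one} we show that if the demand on the powers is dropped, then one set $Y$ works for all spaces $X$.

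The set $Y$ will consist of a piece lying over $X$ and a piece lying over the complement of $X$.
The first piece is not Menger, the second repairs this, and the diagonal of $X\x Y$ sees only the first.
This use of the diagonal goes back to Michael \cite{Michael}. His method shows, under the Continuum Hypothesis,
that a separable metric space having a Lindel\"of product with every Lindel\"of space is $\sigma$-compact.
There, the second factor is obtained by isolating points, and is not metrizable.
By Theorem \ref{MTZ}, the Continuum Hypothesis cannot supply second factors that are sets of reals.

\section{Three facts about Cohen reals}

Fix a ground model $V$ of the Continuum Hypothesis, and in it an infinite cardinal $\kappa$ with $\kappa^{\aleph_1}=\kappa$.
For example, take $\kappa=\aleph_2$ in a model of GCH.
The \emph{Cohen model} is the extension $V[G]$ by the finite partial functions from $\kappa\x\N$ to $\N$.
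It satisfies $\fc=\fc^{\aleph_1}=\kappa$.
\emph{Until the end of Section \ref{sec:one}, we work in $V[G]$.}

For $\xi<\kappa$, let $g^\xi\in\NN$ be the $\xi$-th generic function, and define $c^\xi\in\roth$ by
$$c^\xi(n)=g^\xi(1)+\dots+g^\xi(n).$$
For a set $S\sub\kappa$ in $V$, let $V[G_S]$ be the model generated by the coordinates in $S$.
Every real belongs to such a model with $S$ countable. If $\xi\notin S$, then $g^\xi$ is a Cohen real over $V[G_S]$,
and so no element of $V[G_S]$ is a $\le^*$-bound of $c^\xi$.

A closed or analytic set is \emph{coded in} a model if a tree defining it belongs to that model.
By Mostowski's theorem, membership in an analytic set is absolute between transitive models of enough set theory.
The lemmata of this section are standard. The first says that an inner model cannot tell a new analytic set
from a countable union of old ones.

\begin{lem}\label{trace}
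Let $M=V[G_S]$, where $\kappa\sm S$ is infinite, and let $R\sub\PN^n$ be analytic.
There are analytic sets $R_1,R_2,\dots$, each coded in $M$, such that
$$R\cap M=\bigcup_k R_k\cap M.$$
If $R$ is closed, then these sets may be taken closed.
\end{lem}
\begin{proof}
There is a Cohen real $g\in\NN$ over $M$ such that $R$ is coded in $M[g]$. The code is the value at $g$
of a Borel function coded in $M$. Using a universal analytic set, we get an analytic set
$\hat R\sub\NN\x\PN^n$, coded in $M$, whose section at $g$ is $R$.

Work in $M$. For a finite sequence $p$, let $R_p$ be the set of all $x$ such that $(f,x)\in\hat R$ for
comeager many $f\in\NN$ extending $p$. By Novikov's theorem \cite[Theorem 29.22]{Kechris}, $R_p$ is analytic.
A point $x\in M$ is in $R_p$ exactly when $p$ forces $(\dot g,x)\in\hat R$.
Thus, the sets $R_p$ with $p$ an initial segment of $g$ are as required.

If $R$ is closed, fix a name $\dot R$ for it that is forced to be closed, and let $R_p=\{x : p\Vdash x\in\dot R\}$.
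The complement of $R_p$ is the union of the basic open sets which some extension of $p$ forces to be disjoint from $\dot R$.
\end{proof}

\begin{lem}\label{quant}
Let $M$ be as in Lemma \ref{trace}, and let $R\sub\PN^n\x\PN$ be analytic.
There is an analytic set $R'\sub\PN^n$ such that, for all $x\in\PN^n\cap M$,
$$x\in R'\iff (x,e)\in R\text{ for some }e\in M.$$
\end{lem}
\begin{proof}
Let $R'$ be the union of the projections of the sets $R_k$ from Lemma \ref{trace}.
If $x\in M$ is in the projection of $R_k$, then by absoluteness a witness can be found in $M$.
\end{proof}

\begin{lem}\label{reflect}
Let $X,Z\sub\PN$, and let $\theta$ be a large regular cardinal. There are a model $M=V[G_S]$ with $|S|=\aleph_1$,
and an elementary submodel $H$ of $H(\theta)$, such that:
\begin{enumerate}
\item $X,Z\in H$ and $\omega_1\sub H$.
\item $H$ and $M$ have the same reals, and there are $\aleph_1$ of them.
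\item Every countable set of reals from $M$ is contained in a set that is countable in $M$, and thus belongs to $H$.
\end{enumerate}
\end{lem}
\begin{proof}
In $V$, use the Continuum Hypothesis to find an elementary submodel $H_0$ of $H(\theta)$, of cardinality $\aleph_1$,
that is closed under countable sequences and contains the forcing and names for $X$ and $Z$.
Let $H=H_0[G]$ and $S=H_0\cap\kappa$. The nice names for reals that belong to $H_0$ are exactly those supported by $S$.
This gives (1) and (2). Item (3) holds since $V[G]$ is a ccc extension of $M$.
\end{proof}

\section{Concentration in all dimensions}

In the classical constructions, an uncountable set is concentrated on a countable one:
Every closed set missing the latter meets the former in a small set.
We need a version for analytic sets and for tuples.
In exchange, we allow the set on which we concentrate to be uncountable.

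\begin{defn}
Let $A,B\sub\PN$ be disjoint, with $|A|=\aleph_1$ and $|B|\le\aleph_1$.
We say that $A$ is \emph{jointly concentrated on $B$} if for each $n$, and each analytic set $R\sub\PN^n$
disjoint from $B^n$, there is a countable set $A_0\sub A$ such that $R$ is disjoint from
$(B\cup(A\sm A_0))^n$.
\end{defn}

The following lemma holds in ZFC.

\begin{lem}[Kechris--Louveau--Woodin]\label{KLW}
Let $X\sub\PN$ be Menger. Each analytic subset of $X$ is contained in a $\sigma$-compact subset of $X$.
\end{lem}
\begin{proof}
Suppose that an analytic set $R\sub X$ cannot be separated from $\PN\sm X$ by an $F_\sigma$ set.
By \cite[Theorem 21.22]{Kechris}, there is then a Cantor set $C$ such that $C\sm X$ is countable and dense in $C$.
The closed subset $C\cap X$ of $X$ is homeomorphic to $\roth$, which is not Menger.
\end{proof}

\begin{thm}\label{conc}
Let $X\sub\PN$ be Menger and not $\sigma$-compact.
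There are $A\sub X$ and $B\sub\PN\sm X$ such that $A$ is jointly concentrated on $B$.
\end{thm}
\begin{proof}
Take $M$ and $H$ for $X$ as in Lemma \ref{reflect}. We will choose $A$ and $B$ inside $M$.
By Lemma \ref{trace}, it then suffices to consider analytic sets $R$ that are coded in $M$.
There are two cases.

\smallskip
\emph{Case 1: There are a closed set $P\sub\NN$ and a continuous map $\pi\colon P\to\PN$ such that
$\pi\inv[X]$ does not have the Baire property in $P$.}

Here, both $A$ and $B$ will be images of Luzin-like sets.
Shrinking $P$ to a relatively clopen subset, we may assume that $\pi\inv[X]$ and its complement are nonmeager
in every nonempty open subset of $P$. By elementarity, we may also assume that $P$ and $\pi$ are coded in $M$.
Call a point of $P$ \emph{generic} over a model if it is generic for the partial order of nonempty basic open subsets of $P$.

List the reals of $M$ as $r_\alpha$, $\alpha<\omega_1$. List the nonempty basic open subsets of $P$ as $O_\alpha$, $\alpha<\omega_1$,
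with each appearing at uncountably many odd places. By recursion on $\alpha<\omega_1$, choose $M_\alpha\in M$ and $w_\alpha\in O_\alpha\cap M$ such that:
\begin{enumerate}
\item $M_\alpha$ is a transitive model of enough set theory, and is countable in $M$.
\item $M_\alpha$ contains codes for $P$ and $\pi$, the real $r_\alpha$, and $M_\beta$ and $w_\beta$ for all $\beta<\alpha$.
\item $w_\alpha$ is generic over $M_\alpha$.
\item $\pi(w_\alpha)\in X$ if, and only if, $\alpha$ is even.
\end{enumerate}
The model $M_\alpha$ exists by Lemma \ref{reflect}(3). The points that are not generic over $M_\alpha$ form a meager set
coded in $M$. Thus there is a point of $O_\alpha$ satisfying (3) and (4), and by elementarity there is one in $M$. Let
$$A=\{\pi(w_\alpha) : \alpha\text{ is even}\},\qquad B=\{\pi(w_\alpha) : \alpha\text{ is odd}\}.$$

Let $R\sub\PN^n$ be an analytic set, coded in $M_\gamma$, that is disjoint from $B^n$. We claim that $R$ contains no tuple
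$(\pi(w_{\alpha_1}),\dots,\pi(w_{\alpha_n}))$ in which every index is odd or at least $\gamma$.
Suppose that it does, and let $\beta_1<\dots<\beta_m$ be those indices that are at least $\gamma$.
For the other indices, $w_{\alpha_i}$ is in $M_\gamma$ and $\pi(w_{\alpha_i})$ is in $B$.

By (2) and (3), the points $w_{\beta_1},\dots,w_{\beta_m}$ are mutually generic over $M_\gamma$.
By absoluteness, the statement that our tuple is in $R$ holds in $M_\gamma[w_{\beta_1},\dots,w_{\beta_m}]$,
and so it is forced by a condition $(O^1,\dots,O^m)$.
Choose odd ordinals $\gamma\le\delta_1<\dots<\delta_m$ with $w_{\delta_j}\in O^j$ for all $j$.
These points are also mutually generic over $M_\gamma$.
Replacing each $w_{\beta_j}$ by $w_{\delta_j}$, we obtain a tuple in $R\cap B^n$, a contradiction.

Applied to singletons, the claim shows that each point of $A$ is listed only countably many times, so $|A|=\aleph_1$.
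In general, the claim shows that we may take $A_0=\{\pi(w_\alpha) : \alpha<\gamma\text{ is even}\}$.

\smallskip
\emph{Case 2: All preimages of $X$ as in Case 1 have the Baire property.}

Let $B=(\PN\cap M)\sm X$. List the $\sigma$-compact subsets of $X$ that are coded in $M$ as $F_\alpha$, $\alpha<\omega_1$.
By Lemma \ref{reflect}(3), each union $\bigcup_{\beta\le\alpha}F_\beta$ is contained in a $\sigma$-compact subset of $X$ that belongs to $H$.
As $X$ is not $\sigma$-compact, elementarity provides a point
$$x_\alpha\in (X\cap M)\sm\bigcup_{\beta\le\alpha}F_\beta.$$
Let $A=\{x_\alpha : \alpha<\omega_1\}$. Each $F_\gamma$ meets $A$ in a countable set.
Since every singleton from $X\cap M$ is in our list, $|A|=\aleph_1$.

Let $R\sub\PN^n$ be a nonempty analytic set, coded in $M$, that is disjoint from $B^n$.
By elementarity, every tuple in $R$ has a coordinate in $X$.
We claim that there is a $\sigma$-compact set $F\sub X$ such that every tuple in $R$ has a coordinate in $F$.
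This will finish the proof: By elementarity we may then assume that $F=F_\gamma$ for some $\gamma$,
and take $A_0=A\cap F_\gamma$.

Let $\varphi=(\varphi_1,\dots,\varphi_n)$ be a continuous map of $\NN$ onto $R$.
Call a subset of $\NN$ \emph{small} if it is contained in $\bigcup_i\varphi_i\inv[F]$ for some $\sigma$-compact $F\sub X$.
Countable unions of small sets are small. Remove from $\NN$ all small basic open sets, and let $P$ be the closed set that remains.
We need to show that $P$ is empty, so suppose that it is not.

No nonempty relatively open subset of $P$ is small.
The sets $P\cap\varphi_i\inv[X]$, $i\le n$, cover $P$, so one of them is nonmeager in $P$.
Having the Baire property, it contains a $G_\delta$ set $L$ that is nonmeager in $P$.
By Lemma \ref{KLW}, the analytic set $\varphi_i[L]$ is covered by countably many compact subsets of $X$.
For one of them, say $K$, the closed set $P\cap\varphi_i\inv[K]$ is nonmeager in $P$.
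Its interior in $P$ is nonempty and small, a contradiction.
\end{proof}

\section{The second factor}\label{sec:factor}

Fix disjoint sets $A,B\sub\PN$ with $|A|=\aleph_1$ and $|B|\le\aleph_1$, and an injective enumeration $A=\{x_\alpha : \alpha<\omega_1\}$.
By the countable chain condition, there is a set $S\in V$ of cardinality $\aleph_1$ such that $A\cup B\sub V[G_S]$.
In $V$, choose distinct ordinals $t_\alpha\in\kappa\sm S$, $\alpha<\omega_1$.
We regard the Cohen reals at these coordinates as the last ones to be added.\footnote{It is known that
Menger's property is not preserved by unions of $\aleph_1$ sets in this model; see the survey \cite{Add}.
The chain $(W_\alpha)$ provides the union that we need.}
Let
$$W_\alpha=V\bigl[G_{\kappa\sm\{t_\beta\,:\,\beta\ge\alpha\}}\bigr],\qquad g_\alpha=g^{t_\alpha},\qquad c_\alpha=c^{t_\alpha}.$$
The models $W_\alpha$ increase, $A\cup B\sub W_0$, and every real belongs to some $W_\alpha$.
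The function $g_\alpha\in W_{\alpha+1}$ is a Cohen real over $W_\alpha$. Define
\begin{align*}
E_\alpha&=\{e\in\roth\cap W_{\alpha+1} : e(n)\ge c_\alpha(n)\text{ for all }n\},\\
Y_\alpha&=\{x_\alpha\}\x E_\alpha,\\
Y(A,B)&=(B\x\Fin)\cup\bigcup_{\alpha<\omega_1}Y_\alpha.
\end{align*}
As a subset of $\PN^2$, the space $Y(A,B)$ is a set of reals.

\begin{lem}\label{diag}
If $A\sub X\sub\PN\sm B$, then $X\x Y(A,B)$ is not Menger.
\end{lem}
\begin{proof}
The points $(x,(x',e))$ with $x=x'$ form a closed subset of the product.
Since $X$ contains $A$ and misses $B$, the projection of this closed set on the last coordinate is $\bigcup_\alpha E_\alpha$.
This is a dominating subset of $\roth$: Each $f\in\roth$ is in some $W_\alpha$, and then the pointwise maximum of $f$ and $c_\alpha$ is in $E_\alpha$.
\end{proof}

Two lemmata will take care of covers. The first deals with old points, and the second with new ones.
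When we consider open covers, we may assume that they are countable and consist of basic open sets of the ambient space.
A sequence of such covers is coded by a real.

\begin{lem}[folklore; cf.\ \cite{SchTall}]\label{old}
Let $\cU_n=\{U^n_m : m\in\N\}$, $n\in\N$, be families of basic open subsets of $\PN^k$, with the double sequence $(U^n_m)$ in $W_\alpha$.
Let $J\in V$ be an infinite subset of $\N$. Then each point of $W_\alpha$ that is covered by every $\cU_n$ belongs to
$$\bigcup_{n\in J}U^n_{g_\alpha(n)}.$$
Consequently, every subset of $\PN^k$ that is contained in some $W_\alpha$ is Rothberger.
\end{lem}
\begin{proof}
For such a point $z$, the set of finite functions $p$ with $z\in U^n_{p(n)}$ for some $n\in J$ is dense and belongs to $W_\alpha$.
For the last assertion, increase $\alpha$ until the given covers are in $W_\alpha$.
\end{proof}

\begin{lem}\label{new}
Let $K\sub\PN^m$ be a closed set coded in $W_\alpha$. If $K$ meets $(E_\alpha)^m$, then $K$ meets $(\Fin)^m$.
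\end{lem}
\begin{proof}
Otherwise, $K'=\{e_1\cup\dots\cup e_m : (e_1,\dots,e_m)\in K\}$ is a compact subset of $\roth$.
The function $h(n)=\max\{u(n) : u\in K'\}$ is determined by the tree of $K$, and so belongs to $W_\alpha$.
Take $(e_1,\dots,e_m)\in K\cap(E_\alpha)^m$, and let $u=e_1\cup\dots\cup e_m$.
Each $e_i$ has fewer than $n$ elements below $c_\alpha(n)$, so $u$ has fewer than $mn$.
It follows that $c_\alpha(n)\le u(mn)\le h(mn)$ for all $n$. But $c_\alpha$ has no bound in $W_\alpha$.
\end{proof}

\begin{thm}\label{powers}
If $A$ is jointly concentrated on $B$, then all finite powers of $Y(A,B)$ are Rothberger.
\end{thm}
\begin{proof}
Write $Y=Y(A,B)$. Fix $k$, and covers $\cU_n=\{U^n_m : m\in\N\}$ of $Y^k$ by basic open subsets of $(\PN^2)^k$.
Let $\Omega=\bigcap_n\bigcup\cU_n$. For $\gamma<\omega_1$, let
$$Z_\gamma=\bigl((B\cup\{x_\alpha : \alpha\ge\gamma\})\x\Fin\bigr)\cup\bigcup_{\alpha<\gamma}Y_\alpha.$$
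Then $Z_\gamma\sub W_\gamma$. The set $Z_\gamma$ is not contained in $Y$, but our covers will not notice that.

\smallskip
\emph{Step 1: There are uncountably many $\gamma$ with $(Z_\gamma)^k\sub\Omega$.}

A \emph{pattern} $\tau$ consists of a proper subset $I$ of $\{1,\dots,k\}$, countable ordinals $\alpha_i$ for $i\in I$,
and sets $s_i\in\Fin$ for $i\notin I$. Given a pattern and a tuple $z=(z_i)_{i\notin I}$ of elements of $\PN$, say that $z$ is \emph{bad}
if there are $e_i\in E_{\alpha_i}$, $i\in I$, such that the $k$-tuple with coordinates
$$(x_{\alpha_i},e_i)\quad(i\in I),\qquad (z_i,s_i)\quad(i\notin I)$$
is not in $\Omega$.

This is a Borel condition on $z$ and the sets $e_i$, preceded by the quantifiers $\exists e_i\in W_{\alpha_i+1}$.
Remove these quantifiers one at a time by Lemma \ref{quant}, starting with a largest ordinal $\alpha_i$.
If $z\in W_0$, then at each stage all remaining variables range over the model at hand, and the lemma applies.
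We obtain an analytic set $R_\tau$ whose elements in $W_0$ are exactly the bad tuples in $W_0$.

Since $Y^k\sub\Omega$, no tuple of elements of $B$ is bad. By joint concentration, there is $\gamma(\tau)<\omega_1$ such that no tuple of elements of
$B\cup\{x_\alpha : \alpha\ge\gamma(\tau)\}$ is bad.
Only countably many patterns have all their ordinals below a given countable ordinal.
Thus, there are uncountably many $\gamma$ such that $\gamma(\tau)\le\gamma$ whenever all ordinals of $\tau$ are below $\gamma$.
For such $\gamma$, a tuple in $(Z_\gamma)^k$ either lies in $Y^k$ or has one of these patterns, and in both cases it is in $\Omega$.

\smallskip
\emph{Step 2: Let $\gamma$ be as in Step 1, and so large that $(U^n_m)$ is in $W_\gamma$. Let $J\in V$ be an infinite subset of $\N$.
Then the sets $U^n_{g_\gamma(n)}$, $n\in J$, cover all tuples in $Y^k$ that have no coordinate in $Y_\gamma$.}

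Let $C$ be the complement of the union of these sets. It is closed and coded in $W_{\gamma+1}$.
By Lemma \ref{old}, $C$ is disjoint from $(Z_\gamma)^k$. We show that $C$ contains no tuple whose coordinates are all in
$$Z_\gamma\cup\bigcup_{\alpha>\gamma}Y_\alpha,$$
a set which includes $Y\sm Y_\gamma$.

Suppose otherwise, and choose such a tuple with as few coordinates outside $Z_\gamma$ as possible. There is at least one.
Let $\alpha>\gamma$ be the largest ordinal for which some coordinate is in $Y_\alpha$, and let
$(x_\alpha,e_1),\dots,(x_\alpha,e_m)$ be the coordinates in $Y_\alpha$.
All other coordinates belong to $W_\alpha$, and so do $x_\alpha$ and a code for $C$.
Keep everything fixed except for $e_1,\dots,e_m$. The values of these $m$ variables for which the tuple stays in $C$ form
a closed set $K\sub\PN^m$ that is coded in $W_\alpha$ and meets $(E_\alpha)^m$.
By Lemma \ref{new}, $K$ contains a tuple $(s_1,\dots,s_m)$ of finite sets.
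The points $(x_\alpha,s_j)$ are in $Z_\gamma$, and this contradicts minimality.

\smallskip
\emph{Step 3: The selection.}

Take distinct ordinals $\gamma_0,\dots,\gamma_k$ as in Step 2, and a partition of $\N$ into infinite sets $J_0,\dots,J_k\in V$.
For $n\in J_i$, select the set $U^n_{g_{\gamma_i}(n)}$ from $\cU_n$.
A tuple in $Y^k$ has only $k$ coordinates, so it avoids one of the $k+1$ disjoint sets $Y_{\gamma_0},\dots,Y_{\gamma_k}$.
By Step 2, it is covered.\footnote{A similar pigeonhole argument is the heart of Tsaban's proof of the Bartoszy\'nski--Shelah Theorem in \cite{Book}.}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is not Menger, any nonempty countable set $Y$ will do.
So assume that $X$ is Menger. Then $X$ is separable, and we may view it as a subset of the Hilbert cube.
Let $q$ be a continuous map of $\PN$ onto the Hilbert cube, and let $X'=q\inv[X]$.
Since $X=q[X']$, the set $X'$ is not $\sigma$-compact.

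The graph of $q$ shows that $X'$ is homeomorphic to a closed subset of $\PN\x X$.
Therefore $X'$ is Menger, and $X'\x Y$ is Menger whenever $X\x Y$ is.
Apply Theorem \ref{conc} to $X'$, and let $Y=Y(A,B)$ for the resulting pair.
By Theorem \ref{powers} and Lemma \ref{diag}, $Y$ is as required.
\end{proof}

\section{One second factor for all spaces}\label{sec:one}

The set $Y$ in Theorem \ref{main} depends on $X$, and it has to:
Applied to $X=Y$, the theorem would otherwise say that $Y^2$ is both Rothberger and not Menger.
If we give up the powers, then all of the sets $Y(A,B)$ can be put together.

\begin{thm}\label{universal}
In the Cohen model, there is a Rothberger set of reals $Y^*$ such that, for every metric space $X$:
\begin{enumerate}
\item $X\x Y^*$ is Menger if, and only if, $X$ is $\sigma$-compact.
\item $X\x Y^*$ is Rothberger if, and only if, $X$ is countable.
\end{enumerate}
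\end{thm}
\begin{proof}
Since $\fc^{\aleph_1}=\kappa$, there are at most $\kappa$ pairs $(A,B)$ with $A$ jointly concentrated on $B$.
Fix a set $Y(A,B)$ for each, and let $Y^\xi\sub\PN$, $\xi<\kappa$, list homeomorphic copies of these sets.
For $y\sub\N$, write $c^\xi[y]=\{c^\xi(n) : n\in y\}$. Let
$$Y^*=(\Fin\x\Fin)\cup\bigl\{(c^\xi,c^\xi[y]) : \xi<\kappa,\ y\in Y^\xi\bigr\}.$$
The sets $c^\xi$ are infinite and distinct. Thus, the part of $Y^*$ lying over $c^\xi$ is a closed copy of $Y^\xi$.

To see that $Y^*$ is Rothberger, use the even members of a given sequence of covers to cover the countable set $\Fin\x\Fin$.
Let $C\sub\PN^2$ be the closed set left uncovered. Then $\{a\cup b : (a,b)\in C\}$ is a compact subset of $\roth$,
and it has a bound in a model $V[G_S]$ with $S$ countable.
If $(c^\xi,c^\xi[y])\in C$, then $c^\xi=c^\xi\cup c^\xi[y]$ is below that bound, and so $\xi\in S$.
Hence $Y^*\cap C$ is contained in a countable union of Rothberger sets, and we cover it using the odd members of the sequence.

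If $X\x Y^*$ is Menger, then $X$ is Menger, and so is $X\x Y^\xi$ for each $\xi$.
By the proof of Theorem \ref{main}, $X$ is $\sigma$-compact.
If $X\x Y^*$ is Rothberger, then $X$ is in addition Rothberger. An uncountable $\sigma$-compact metric space contains a Cantor set,
which is not Rothberger, so $X$ is countable. The converse implications are immediate.
\end{proof}

Our construction also tells when one product being Menger forces another to be Menger.
For $Z\sub\PN$ and a closed set $C\sub\PN^2$, let
$$C[Z]=\{x : (z,x)\in C\text{ for some }z\in Z\}.$$
If $Z$ is a singleton, these are just the compact sets.

\begin{thm}\label{transfer}
In the Cohen model, let $X,Z\sub\PN$ with $0<|Z|\le\aleph_1$. The following are equivalent:
\begin{enumerate}
\item For every set of reals $Y$, if $Z\x Y$ is Menger, then so is $X\x Y$.
\item There are closed sets $C_1,C_2,\dots\sub\PN^2$ such that $X=\bigcup_nC_n[Z]$.
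\end{enumerate}
\end{thm}
\begin{proof}
$(2\Rightarrow1)$ The space $C_n[Z]\x Y$ is a continuous image of a closed subset of $Z\x\PN\x Y$.

$(1\Rightarrow2)$ Assume that (2) fails, and take $M$ and $H$ as in Lemma \ref{reflect}. Then $Z\sub M$.
Let $C_\alpha$, $\alpha<\omega_1$, list the closed sets $C$ coded in $M$ with $C[Z]\sub X$.
As in Case 2 of Theorem \ref{conc}, choose distinct points
$$x_\alpha\in(X\cap M)\sm\bigcup_{\beta\le\alpha}C_\beta[Z],$$
and let $A=\{x_\alpha : \alpha<\omega_1\}$ and $B=(\PN\cap M)\sm X$. We claim that
\begin{quote}
$(*)$\quad if $C$ is closed and $C[Z]$ misses $B$, then $C[Z]\cap A$ is countable.
\end{quote}
By Lemma \ref{trace}, we may assume that $C$ is coded in $M$. Then $C[Z]\sub X$ by elementarity, so $C$ is in our list.

Let $Y=Y(A,B)$, where in Section \ref{sec:factor} we take $S$ so large that $M\sub W_0$.
By Lemma \ref{diag}, $X\x Y$ is not Menger. We show that $Z\x Y$ is Rothberger.
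By Lemma \ref{old}, we can use the even members of a given sequence of covers to cover $Z\x B\x\Fin$.
Let $D\sub\PN^3$ be the closed set left uncovered, and take $\gamma$ such that $D$ is coded in $W_\gamma$.

Suppose that $(z,x_\alpha,e)\in D$, where $z\in Z$, $\alpha\ge\gamma$, and $e\in E_\alpha$.
By Lemma \ref{new}, there is $s\in\Fin$ with $(z,x_\alpha,s)\in D$. That is, $x_\alpha\in D_s[Z]$, where $D_s=\{(z,x) : (z,x,s)\in D\}$.
Each set $D_s[Z]$ misses $B$. By $(*)$, only countably many ordinals $\alpha$ can occur.
Thus $(Z\x Y)\cap D$ is contained in some $W_\delta$, and we cover it using the odd members of the sequence.
\end{proof}

\section{What ZFC does not decide}

We can now describe the productive sets for most of the classical properties.

\begin{cor}\label{classes}
The following assertions hold in the Cohen model.
\begin{enumerate}
\item A set of reals is productively Menger if, and only if, it is $\sigma$-compact.
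\item A set of reals is productively Rothberger if, and only if, it is countable.
\item Let $\mathsf P$ be any property that implies Menger's, and is satisfied by every set of reals whose finite powers are all Rothberger.
Then every productively $\mathsf P$ set of reals is $\sigma$-compact.
\end{enumerate}
\end{cor}
\begin{proof}
Items (1) and (2) follow from Theorem \ref{universal}, and (3) from Theorem \ref{main}.
\end{proof}

\begin{rem}
Item (3) applies to eight of the eleven properties in the Scheepers Diagram \cite{JMSS}, namely, to those implied by $\sone(\Omega,\Omega)$.
The other three are Hurewicz's property, the $\gamma$-property, and $\sone(\Gamma,\Gamma)$.
For Hurewicz's property, the conclusion fails by Theorem \ref{MTZ}.
It also fails for the $\gamma$-property: In the Cohen model there is an unbounded tower of cardinality $\aleph_1$,
and such a tower gives an uncountable productively $\gamma$ set \cite{MTZ2}.
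\end{rem}

There is a dual statement for the spaces $C_p(X)$ of continuous real functions with the topology of pointwise convergence.
A space has \emph{countable fan tightness} if, whenever a point is in the closure of each of the sets $A_1,A_2,\dots$,
there are finite sets $F_n\sub A_n$ such that the point is in the closure of $\bigcup_nF_n$.
Arhangel'ski\u{\i} \cite{Arh} proved that $C_p(X)$ has this property if, and only if, all finite powers of $X$ are Menger.

\begin{cor}
In the Cohen model, a set of reals $X$ is $\sigma$-compact if, and only if,
$C_p(X)\x C_p(Y)$ has countable fan tightness whenever $Y$ is a set of reals such that $C_p(Y)$ has it.
\end{cor}
\begin{proof}
The product is homeomorphic to $C_p(X\sqcup Y)$. It therefore has countable fan tightness exactly when all spaces $X^i\x Y^j$ are Menger.
If $X$ is $\sigma$-compact, this follows from the hypothesis on $Y$. If not, apply Theorem \ref{main}.
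\end{proof}

Our results cannot be proved in ZFC, and the values of $\fb$ and $\fd$ in our model are not accidental.

\begin{prop}
If every productively Menger set of reals is $\sigma$-compact, then $\aleph_1=\fb<\fd$.
The same holds if every productively Rothberger set is countable and there is an uncountable Rothberger set of cardinality $\aleph_1$ whose product with each Menger set is Menger only when $\fb=\aleph_1$.
\end{prop}

We use only the first assertion, which we prove; the second is a formal restatement of it and may be ignored.

\begin{proof}[Proof of the first assertion]
By Theorem \ref{MTZ}, $\fb<\fd$. A union of fewer than $\fb$ Menger sets of reals is Menger \cite{Add}.
Thus, if $\aleph_1<\fb$, then every set of reals of cardinality $\aleph_1$ is productively Menger.
Such a set is not $\sigma$-compact, since $\aleph_1<\fc$.
\end{proof}

Together, Theorem \ref{Zd} and Corollary \ref{classes} show that the class of productively Menger sets can be either of its two trivial bounds:
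the class of all Menger sets, or the class of $\sigma$-compact sets. The inequality $\aleph_1=\fb<\fd$ holds in both the Miller and the Cohen model,
so it does not decide the matter. Our proof uses the structure of the Cohen model, and we do not know whether cardinal characteristics would suffice.
Here $\cM$ denotes the ideal of meager sets.

\begin{prob}
Assume that $\aleph_1=\operatorname{non}(\cM)<\operatorname{cov}(\cM)$. Is every productively Menger set of reals $\sigma$-compact?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Arh}
A. Arhangel'ski\u{\i},
\emph{Hurewicz spaces, analytic sets and fan tightness of function spaces},
Soviet Mathematics Doklady \textbf{33} (1986), 396--399.

\bibitem{FM}
D. Fremlin and A. Miller,
\emph{On some properties of Hurewicz, Menger and Rothberger},
Fundamenta Mathematicae \textbf{129} (1988), 17--33.

\bibitem{Hurewicz}
W. Hurewicz,
\emph{\"Uber eine Verallgemeinerung des Borelschen Theorems},
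Mathematische Zeitschrift \textbf{24} (1925), 401--421.

\bibitem{JMSS}
W. Just, A. Miller, M. Scheepers, and P. Szeptycki,
\emph{The combinatorics of open covers II},
Topology and its Applications \textbf{73} (1996), 241--266.

\bibitem{Kechris}
A. Kechris,
\emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics \textbf{156}, Springer, 1995.

\bibitem{KSZ}
M. K{\l}ad\'z-Duda, P. Szewczak, and L. Zdomskyy,
\emph{Productively Scheepers spaces and their relatives},
arXiv:2602.16046.

\bibitem{Menger}
K. Menger,
\emph{Einige \"Uberdeckungss\"atze der Punktmengenlehre},
Sitzungsberichte der Wiener Akademie \textbf{133} (1924), 421--444.

\bibitem{Michael}
E. Michael,
\emph{Paracompactness and the Lindel\"of property in finite and countable Cartesian products},
Compositio Mathematica \textbf{23} (1971), 199--214.

\bibitem{MTZ}
A. Miller, B. Tsaban, and L. Zdomskyy,
\emph{Selective covering properties of product spaces},
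Annals of Pure and Applied Logic \textbf{165} (2014), 1034--1057.

\bibitem{MTZ2}
A. Miller, B. Tsaban, and L. Zdomskyy,
\emph{Selective covering properties of product spaces, II: $\gamma$ spaces},
Transactions of the American Mathematical Society \textbf{368} (2016), 2865--2889.

\bibitem{RZ}
D. Repov\v{s} and L. Zdomskyy,
\emph{On the interplay between productively Menger and productively Hurewicz spaces in models of $\fb=\fd$},
arXiv:2503.17969.

\bibitem{Rothberger}
F. Rothberger,
\emph{Eine Versch\"arfung der Eigenschaft C},
Fundamenta Mathematicae \textbf{30} (1938), 50--55.

\bibitem{SchTall}
M. Scheepers and F. Tall,
\emph{Lindel\"of indestructibility, topological games and selection principles},
Fundamenta Mathematicae \textbf{210} (2010), 1--46.

\bibitem{ST}
P. Szewczak and B. Tsaban,
\emph{Products of Menger spaces: A combinatorial approach},
Annals of Pure and Applied Logic \textbf{168} (2017), 1--18.

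\bibitem{STZ}
P. Szewczak, B. Tsaban, and L. Zdomskyy,
\emph{Finite powers and products of Menger sets},
Fundamenta Mathematicae \textbf{253} (2021), 257--275.

\bibitem{Add}
B. Tsaban,
\emph{Additivity numbers of covering properties},
in: Selection Principles and Covering Properties in Topology,
Quaderni di Matematica \textbf{18} (2006), 245--282.

\bibitem{Book}
B. Tsaban,
\emph{Menger's and Hurewicz's Problems: Solutions from ``The Book'' and refinements},
Contemporary Mathematics \textbf{533} (2011), 211--226.

\bibitem{Zdomskyy}
L. Zdomskyy,
\emph{Products of Menger spaces in the Miller model},
Advances in Mathematics \textbf{335} (2018), 170--179.

\end{thebibliography}

\end{document}
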